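\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathcal B}
\newcommand{\Hs}{\mathcal H}
\newcommand{\E}{\mathcal E}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\GA}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\OM}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\dis}{\operatorname{dis}}

\begin{document}
\title{The exponential Lie groups whose C*-algebras are almost $C_0(\K)$}
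\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Inoue, Lin and Ludwig showed that the C*-algebra of the group $N_{6,28}$ is almost $C_0(\K)$. We prove that the C*-algebra of an exponential Lie group has this property if and only if the closures of the coadjoint orbits vary piecewise continuously. The condition holds for all completely solvable groups and for two classes of groups with non-real roots. In these cases $\dim[\g,\g]$ strata suffice besides the characters, and this bound is optimal. The condition fails for an exponential group of dimension $15$.
\end{abstract}

\section{Introduction}

The Fourier transform of a C*-algebra $A$ sends $a\in A$ to the operator field
\[
\mathcal F(a)=\hat a=(\pi(a))_{\pi\in\wh A}.
\]
It embeds $A$ into the algebra $l^\infty(\wh A)$ of bounded operator fields, and one would like to know its range. When $\wh A$ is not Hausdorff, a natural approach is to cut it into finitely many Hausdorff strata. One then asks that the fields be norm continuous on each stratum, and that their behaviour at the edge of a stratum be governed by their values on the lower strata.

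For an exponential Lie group $G=\exp\g$, the spectrum $\wh G$ of $C^*(G)$ is homeomorphic to the space $\g^*/G$ of coadjoint orbits \cite{Lep-Lud}, and we identify the two. We write $\OM_\ell$ for the orbit of $\ell\in\g^*$. It is locally closed, so its boundary $\partial\OM_\ell=\ol{\OM_\ell}\setminus\OM_\ell$ is closed.

The range of the Fourier transform was determined for the $ax+b$-like groups in \cite{Lin-Lud}, and for the Heisenberg and threadlike groups in \cite{Lu-Tu}. Inoue, Lin and Ludwig \cite{ILL} called algebras with such a description \emph{almost $C_0(\K)$}. They proved that the C*-algebra of the completely solvable group $G_6=N_{6,28}$ is one, with six strata besides the characters. For nilpotent groups, where all the operators $\pi(a)$ are compact, the related property of norm controlled dual limits was proved in \cite{BBL}. Currey \cite{Cu2} showed that the C*-algebra of any exponential group has a finite composition series with continuous trace subquotients. Belti\c t\u a and Belti\c t\u a \cite{BB} showed that, for completely solvable groups, these subquotients can be taken of the form $C_0(\GA,\K)$. They also asked how the length of such a series is related to the structure of $G$.

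A composition series of this kind gives norm continuity on a stratum only for elements that vanish on the lower strata. For the other elements, whose images are in general not compact, it gives only strong continuity. We shall see that this difference matters.

In this paper we prove that $C^*(G)$ is almost $C_0(\K)$ exactly when $\ell\mapsto\ol{\OM_\ell}$ is piecewise continuous (Theorem \ref{main1}). This is the case whenever the imaginary parts of the roots span at most a line, and hence for every completely solvable group. It is also the case whenever $\g$ is the semidirect product of a nilpotent ideal and an abelian algebra acting semisimply. For all these groups $\dim[\g,\g]$ strata suffice besides the characters. For $G_6$ this gives four strata instead of six, and four is the minimum. On the other hand, the theorem of \cite{ILL} does not extend to all exponential groups: it fails for a group $G_{15}$ whose roots have imaginary parts spanning a plane (Theorem \ref{main2}). Unlike those of \cite{ILL}, our realizations and boundary maps come from existence theorems rather than from formulas.

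Section \ref{class} characterizes the almost $C_0(\K)$-C*-algebras with finite dimensional strata by means of norms and essential norms. In Section \ref{groups} we describe the coadjoint orbits in a form suited to o-minimal geometry, and we introduce the examples. Section \ref{top} studies how the closures and boundaries of the orbits vary. Section \ref{cont} translates this into conditions on $C^*(G)$, and Section \ref{cstar} contains the main theorems.

\section{The class of almost $C_0(\K)$-C*-algebras}\label{class}

\begin{definition}[{\cite[Section 2]{ILL}}]\label{almost}
Let $A$ be a separable C*-algebra. A \emph{stratification of length $d$} is a chain of closed sets $S_0\subset\dots\subset S_d=\wh A$ such that $\GA_0=S_0$ is the set of characters and each $\GA_i=S_i\setminus S_{i-1}$ is Hausdorff. Suppose that the points $\ga\in\GA_i$ are realized as representations $\pi_\ga$ on one Hilbert space $\Hs_i$. Let $CB(S_i)$ be the algebra of bounded fields over $S_i$ that are norm continuous on each stratum. Then $A$ is \emph{almost $C_0(\K)$} if these data can be chosen so that:
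\begin{enumerate}
\item $\hat a\in CB(\wh A)$ for all $a\in A$;
\item for $1\le i\le d$ there are uniformly bounded linear maps $\sigma_{i,k}:CB(S_{i-1})\to CB(S_i)$ such that every $\varphi=\hat a$ satisfies
\begin{equation}\label{bd}
\lim_{k\to\infty}\dis\big(\sigma_{i,k}(\varphi|_{S_{i-1}})|_{\GA_i}-\varphi|_{\GA_i},\ C_0(\GA_i,\K(\Hs_i))\big)=0,
\end{equation}
together with the adjoint relation.
\end{enumerate}
In this case $\mathcal F$ maps $A$ onto the algebra $D^*(A)$ of all $\varphi\in CB(\wh A)$ that vanish at infinity in $\wh A$ and satisfy these relations \cite[Theorem 2.6]{ILL}.
\end{definition}

Let $\GA$ be a second countable locally compact Hausdorff space of finite covering dimension. Put $\Hs=\ell^2$, $\K=\K(\Hs)$ and $I=C_0(\GA,\K)$. The multiplier algebra $M(I)$ consists of the bounded $*$-strongly continuous maps $\GA\to\B(\Hs)$. We write $Q(I)=M(I)/I$ and $Q(\Hs)=\B(\Hs)/\K$, and $\|\cdot\|_{\rm ess}$ denotes the norm modulo compact operators.

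\begin{definition}
Let $D$ be a separable nuclear continuous $C_0(\GA)$-algebra with fibres $D_\ga$. An \emph{extension} is a $C_0(\GA)$-linear $*$-homomorphism $\tau:D\to Q(I)$. It is \emph{split} if it lifts to a $C_0(\GA)$-linear $*$-homomorphism into $M(I)$. We call it \emph{ample} if each induced map $D_\ga\to Q(\Hs)$ is injective and does not have $1$ in its range. We write $\tau\sim\tau'$ if $\tau$ and $\tau'$ are conjugate by a unitary of $M(I)$.
\end{definition}

\begin{remark}\label{KK}
We use the following known facts about Kasparov's $C_0(\GA)$-linear theory $KK_\GA$ \cite{Ka}.
\begin{enumerate}
\item Every extension has a $C_0(\GA)$-linear completely positive contractive lifting \cite[Theorem 5.7]{Ga1}. It therefore has a class $[\tau]\in KK^1_\GA(D,C_0(\GA))$, which is natural in $D$.
\item We have $[\tau]=[\tau']$ if and only if $\tau\oplus\rho\sim\tau'\oplus\rho'$ for some split extensions $\rho,\rho'$. This is Kasparov's identification of ${\rm Ext}$ with $KK^1$ \cite[17.6.5]{Bl}. The proof is the same over $\GA$, because the Stinespring dilation of a $C_0(\GA)$-linear map is $C_0(\GA)$-linear and all adjointable operators commute with $C_0(\GA)$.
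\item If $\mathcal P$ is a Kirchberg algebra, every element of $KK_\GA(D,C_0(\GA,\mathcal P))$ is the class of a $C_0(\GA)$-linear $*$-homomorphism that is injective on each fibre. This is Kirchberg's existence theorem, in the form proved by Gabe \cite[Theorem E]{Ga2}. For this target algebra, the ``$\GA$-full'' maps of \cite{Ga2} are the fibrewise injective ones.
\end{enumerate}
\end{remark}

We need a fibred form of Voiculescu's theorem, in the spirit of \cite{PPV}. The second step of its proof is Arveson's argument \cite{Ar}.

\begin{proposition}\label{absorb}
If $\tau$ is ample and $\rho$ is split, then $\tau\oplus\rho\sim\tau$.
\end{proposition}

\begin{proof}
We regard $\rho$ as a map into $M(I)$ and denote its infinite repeat by $\rho^\infty$. Let $\E\subset M(I)$ be the preimage of $\tau(D)+\C1$. If $x\in\E$ has image $\tau(d)+\lambda$, put $\psi(x)=\rho^\infty(d)+\lambda$. Since $\tau$ is ample, $\psi$ is a well defined unital $*$-homomorphism, and $\psi(x)(\ga)=0$ whenever $x(\ga)$ is compact. In particular $\psi(I)=0$.

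\emph{Step 1.} Let $\psi_N(x)$ be the compression of $\psi(x)$ to $\C^N\subset\Hs$. Let $L\subset\GA$ be compact, let $F\subset\E$ be a finite set of self-adjoint elements, and let $0<\ve<1$. We claim that some continuous map $V:L\to\B(\C^N,\Hs)$ satisfies
\begin{equation}\label{glimm}
\|V(\ga)^*x(\ga)V(\ga)-\psi_N(x)(\ga)\|<\ve\qquad(x\in F)
\end{equation}
on $L$. We use induction on $\dim L$, starting from the empty set.

At a single point, Glimm's lemma \cite[Proposition 1.7.1]{BO} gives a solution of \eqref{glimm}. This constant solution remains valid nearby. Hence $L$ is covered by relatively open sets $U_1,\dots,U_n$, with boundaries of dimension less than $\dim L$, on which there are constant solutions $V_1,\dots,V_n$. Put $L'=\bigcup_j\partial U_j$, so that $\dim L'<\dim L$. For $\ga\in L\setminus L'$, let $V_0(\ga)=V_j$, where $j$ is the least index with $\ga\in U_j$. Then $V_0$ is locally constant.

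For $x\in F$, the field $xV_jV_j^*x$ agrees on $L$ with a self-adjoint element of $I$, and $\psi$ kills that element. Add these elements to $F$, and apply the induction hypothesis to $L'$ with tolerance $\ve^2$. Extend the resulting map continuously to a map $V'$ on $L$. On a neighbourhood $U$ of $L'$, it satisfies \eqref{glimm} and $\|V'^*xV_j\|<\ve$ for all $x\in F$ and all $j$. Choose a continuous function $\chi:L\to[0,1]$, supported in $U$ and equal to $1$ near $L'$. Then $V=\sqrt\chi\,V'+\sqrt{1-\chi}\,V_0$ satisfies \eqref{glimm} with $2\ve$ in place of $\ve$. The claim follows.

Now let $f\in I$ be self-adjoint. Approximating $f$ by an element $f_0\in C_c(\GA,M_N)$ and taking $v=Vf_0$, we obtain:
\begin{equation}\label{local}
\text{there is $v\in I$ with $\|v^*xv-f\psi(x)f\|<\ve$ for all $x\in F$.}
\end{equation}
For any finitely many $k\in I$ we can make $\|kv\|$ small as well, by adding $k^*k$ to $F$.

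\emph{Step 2.} Let $x_1=1,x_2,\dots$ be dense in the self-adjoint part of $\E$, and let $h\in I$ be strictly positive. A quasicentral approximate unit gives positive elements $f_n\in I$ such that $\sum f_n^2=1$ strictly and $\sum_nf_n\psi(x_j)f_n-\psi(x_j)\in I$ for all $j$ \cite{Ar}. By \eqref{local}, we can choose $v_n\in I$ successively so that
\[
\|v_n^*x_jv_n-f_n\psi(x_j)f_n\|,\qquad\|v_m^*x_jv_n\|,\qquad\|hv_n\|
\]
are all less than $8^{-n}$ for $j\le n$ and $m<n$. Then $v=\sum v_n$ converges strictly, $\|v^*v-1\|<1$, and $v^*xv-\psi(x)\in I$ for all $x\in\E$. Replacing $v$ by $v(v^*v)^{-1/2}$, we may assume that $v$ is an isometry.

Expanding $(xv-v\psi(x))^*(xv-v\psi(x))$ shows that $xv-v\psi(x)\in I$. Thus the projection $vv^*$ splits off from $\tau$ a summand equivalent to $\rho^\infty$. Since $\rho^\infty\oplus\rho\sim\rho^\infty$, we conclude that $\tau\oplus\rho\sim\tau$.
\end{proof}

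Blanchard's subtriviality theorem \cite{Bla} gives norm continuous faithful representations of a nuclear continuous field over a compact metric space. These have infinite multiplicity, whereas Definition \ref{almost} asks for irreducible ones. The next result provides them.

\begin{proposition}\label{realize}
Let $A$ be a separable unital nuclear C*-algebra containing $I$ as an ideal, and let $\pi=(\pi_\ga):A\to M(I)$ be the canonical map. Suppose that $\|\pi_\ga(a)\|$ and $\|\pi_\ga(a)\|_{\rm ess}$ are continuous in $\ga$ for all $a\in A$. Then there is a unitary $U\in M(I)$ such that $U\pi(a)U^*$ is norm continuous for all $a\in A$.
\end{proposition}

\begin{proof}
Let $B\subset M(I)$ be the algebra of all fields $\ga\mapsto\pi_\ga(a(\ga))$ with $a\in C_0(\GA,A)$. It is separable and nuclear, and it contains $I$. For $b\in B$, both $\|b(\ga)\|$ and $\|b(\ga)\|_{\rm ess}$ belong to $C_0(\GA)$. Put $D=B/I$.

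Suppose that $b(\ga)$ is compact, and choose $k\in I$ with $k(\ga)=b(\ga)$. The norm of $b-k$ is continuous and vanishes at $\ga$, so $b-k\in C_0(\GA\setminus\{\ga\})B$. Hence $D_\ga=\pi_\ga(A)/\K$. The continuity of the essential norms now says that $D$ is a continuous $C_0(\GA)$-algebra. If $\tau_0:D\to Q(I)$ is the inclusion, then $\tau=\tau_0\oplus0$ is ample.

Let $\mathcal P$ be the stable Kirchberg algebra in the UCT class with $K_0=0$ and $K_1=\mathbb Z$. It is $KK$-equivalent to $C_0(\R)$. So there is a $*$-homomorphism $\beta:\mathcal P\to Q(\Hs)$ whose class in ${\rm Ext}(\mathcal P)=KK^1(\mathcal P,\C)$ is invertible. As $\mathcal P$ is simple and non-unital, $\beta$ is injective and $1\notin\beta(\mathcal P)$. The extension
\[
{\rm id}\otimes\beta:\ C_0(\GA,\mathcal P)\longrightarrow C_0(\GA,Q(\Hs))=C_0(\GA,\B(\Hs))/I\subset Q(I)
\]
has an invertible $KK^1_\GA$-class. Here $C_0(\GA,\B(\Hs))$ consists of \emph{norm} continuous fields.

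By Remark \ref{KK}(3), there is a fibrewise injective $\phi:D\to C_0(\GA,\mathcal P)$ such that $\tau'=({\rm id}\otimes\beta)\circ\phi$ has class $[\tau]$. The extension $\tau'$ is ample. Remark \ref{KK}(2) and Proposition \ref{absorb} therefore give $\tau\sim\tau'$. If $u$ implements this equivalence, then $u(B\oplus0)u^*\subset C_0(\GA,\B(\Hs))$. Since $C_0(\GA)\pi(A)\subset B$, each field $u(\pi(a)\oplus0)u^*$ is norm continuous.

In particular, $p=u(1\oplus0)u^*$ is a norm continuous field of projections of infinite rank. With the norm topology, the isometries of $\Hs$ onto $p(\ga)\Hs$ form a principal $U(\Hs)$-bundle over $\GA$. By Kuiper's theorem \cite{Ku}, this bundle has a section $w$. The unitary $U\xi=w^*u(\xi\oplus0)$ has the required property.
\end{proof}

\begin{theorem}\label{abstract}
Let $A$ be a separable C*-algebra with a stratification whose strata are finite dimensional. Then $A$ is almost $C_0(\K)$ for this stratification if and only if, for $1\le i\le d$:
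\begin{enumerate}
\item the subquotient of $A$ with spectrum $\GA_i$ is isomorphic to $C_0(\GA_i,\K(\Hs_i))$ for some Hilbert space $\Hs_i$;
\item the functions $\|\pi_\ga(a)\|$ and $\|\pi_\ga(a)\|_{\rm ess}$ are continuous on $\GA_i$ for every $a$ in the unitization of $A$.
\end{enumerate}
The maps $\sigma_{i,k}$ can then be chosen completely positive and contractive.
\end{theorem}

\begin{proof}
Suppose that $A$ is almost $C_0(\K)$. Condition (2) is clear. If $\hat a$ vanishes on $S_{i-1}$, then \eqref{bd} gives $\hat a|_{\GA_i}\in C_0(\GA_i,\K(\Hs_i))$. So (1) follows from the Stone--Weierstrass theorem \cite[11.1.4]{Di}.

Conversely, (1) implies that $A$ is nuclear. Let $A_i$ be the quotient of $A$ with spectrum $S_i$. If $\dim\Hs_i=\infty$, apply Proposition \ref{realize} to the unitization of $A_i$. If $\dim\Hs_i<\infty$, strong continuity is already norm continuity. In both cases we get realizations for which $\mathcal F(A)\subset CB(\wh A)$ and the kernel of $A_i\to A_{i-1}$ is $C_0(\GA_i,\K(\Hs_i))$.

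Choose completely positive contractions $\alpha_k:A_{i-1}\to M_{n_k}$ and $\beta_k:M_{n_k}\to A_{i-1}$ such that $\beta_k\alpha_k\to{\rm id}$ pointwise. Extend $\alpha_k$ to $CB(S_{i-1})$ by Arveson's extension theorem. Lift $\beta_k$ to a map into $A_i\subset CB(S_i)$ by the Choi--Effros theorem; liftings are used for the same purpose in \cite{BBL}. Let $\sigma_{i,k}$ be the composite. If $\dot a$ is the image of $a$ in $A_{i-1}$, the distance in \eqref{bd} is at most $\|\beta_k\alpha_k(\dot a)-\dot a\|$, which tends to $0$. The adjoint relation follows by taking adjoints.
\end{proof}

\section{The groups}\label{groups}

From now on $G=\exp\g$ is an exponential Lie group and $\n=[\g,\g]$. The characters of $G$ correspond to the points of $\n^\perp$. All other irreducible representations are infinite dimensional.

\begin{definition}
Let $E$ be the quotient of $\g$ by the common kernel of the forms ${\rm Im}\,\alpha$, where $\alpha$ runs over the roots of $\g$. Put $r(G)=\dim E$, and let $\Lambda:G\to E$ be the homomorphism whose differential is the quotient map. We call $G$ \emph{splittable} if $\g=\h\oplus\m$, where $\m$ is a nilpotent ideal and $\h$ is an abelian subalgebra acting semisimply on $\g$.
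\end{definition}

Thus $r(G)=0$ exactly when $G$ is completely solvable.

\subsection{A parametrization of the coadjoint orbits}

Unless stated otherwise, ``definable'' refers to the real field with the exponential function, which is o-minimal \cite{Wi}. We use the basic results of \cite{Dr} on cell decomposition, dimension, monotonicity and definable choice. An orbit that spirals need not be definable, so we separate off the rotations.

Write $\g=\h+\m$ with $\h$ a nilpotent subalgebra and $\m$ a nilpotent ideal. In the splittable case we use the given decomposition; otherwise we take a Cartan subalgebra and $\m=\n$. Then $G=\exp\h\exp\m$. For $v\in E$, let $\theta(v)$ act by $e^{-i\,{\rm Im}\,\alpha(v)}$ on the generalized weight space of $\h$ in $\g^*_\C$ of weight $-\alpha|_\h$. This operator preserves $\g^*$ and fixes $\n^\perp$ pointwise. It is the transpose of an automorphism of $\g$, because weights add under brackets. The group $T=\ol{\theta(E)}$ is a compact linear group, hence semialgebraic, and it permutes the coadjoint orbits. Put
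\[
M_\ell=\big\{\big(\theta(-\Lambda g)\Ad^*(g)\ell,\ \Lambda g\big);\ g\in G\big\}\subset\g^*\times E .
\]
Then
\begin{equation}\label{orbit}
\OM_\ell=\{\theta(v)y;\ (y,v)\in M_\ell\}.
\end{equation}
For $g=\exp X\exp Y$ with $X\in\h$ and $Y\in\m$, the matrix of $\theta(-\Lambda g)\Ad^*(g)$ is polynomial in $X$, $Y$ and the numbers $e^{-{\rm Re}\,\alpha(X)}$. Hence the families $(M_\ell)$ and $(T\OM_\ell)$ are definable. For $g\in G$, $\lambda>0$ and $\xi\in\n^\perp$ we have
\begin{equation}\label{cov}
\begin{aligned}
M_{\Ad^*(g)\ell}&=\{(\theta(\Lambda g)y,\ v-\Lambda g);\ (y,v)\in M_\ell\},\\
M_{\lambda\ell+\xi}&=\{(\lambda y+\xi,\ v);\ (y,v)\in M_\ell\}.
\end{aligned}
\end{equation}

\subsection{Tame partitions}

Closed subsets of a Euclidean space are given the Fell topology. Thus $F_n\to F$ if and only if two conditions hold:
\begin{itemize}
\item each point of $F$ is a limit of points $x_n\in F_n$ (\emph{lower} semicontinuity);
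\item each cluster point of a sequence of points $x_n\in F_n$, defined for infinitely many $n$, lies in $F$ (\emph{upper} semicontinuity).
\end{itemize}
The map $\ell\mapsto\ol{\OM_\ell}$ is always lower semicontinuous.

\begin{definition}
Let $\mathcal G$ be the group generated by $\Ad^*G$ and the maps $\ell\mapsto\lambda\ell+\xi$ above. A subset of $\g^*$ is \emph{tame} if it is definable and $\mathcal G$-invariant. A \emph{tame partition} is a finite partition of $\g^*\setminus\n^\perp$ into locally closed tame sets. A family $(F_\ell)_{\ell\in\g^*}$ of subsets of a closed semialgebraic set $Z$ is \emph{covariant} if for each $\kappa\in\mathcal G$ there is a homeomorphism of $Z$ that carries $F_\ell$ onto $F_{\kappa\ell}$ for all $\ell$.
\end{definition}

The following holds in any o-minimal expansion of the real field.

\begin{proposition}\label{tame}
Let $m=\dim\n$.
\begin{enumerate}
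\item Suppose that to each closed tame set $S$ we attach a tame subset $S'$ that is meagre in $S$. Then there are closed tame sets $\n^\perp=\Sigma_0\subset\dots\subset\Sigma_m=\g^*$ with $\Sigma_i'\subset\Sigma_{i-1}$ for $1\le i\le m$.
\item Given a tame partition, there is such a chain for which each $\Sigma_i\setminus\Sigma_{i-1}$ meets every member of the partition in a relatively open set.
\item If $(F_\ell)$ is definable and covariant, then $\ell\mapsto\ol{F_\ell}$ is continuous on each member of some tame partition.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) A definable set is a finite union of locally closed sets. By Baire's theorem $S'$ is therefore nowhere dense in $S$, so $\dim\ol{S'}<\dim S$. Put $\Sigma_m=\g^*$ and $\Sigma_{i-1}=\ol{\Sigma_i'}\cup\n^\perp$. Then $\dim\Sigma_i\le\dim\n^\perp+i$. If $\Sigma_0$ contained a point $\ell\notin\n^\perp$, it would contain $\R_{>0}\ell+\n^\perp$, whose dimension is too large.

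(2) Apply (1), letting $S'$ be the complement in $S$ of the relative interiors of $S\cap\n^\perp$ and of the sets $S\cap Y$, where $Y$ runs over the partition.

(3) Let $S'$ be the set of points where the restriction of $\ell\mapsto\ol{F_\ell}$ to $S$ is discontinuous. It is definable, and it is invariant by covariance. Continuity at a point is equivalent to continuity of the countably many functions $\ell\mapsto\min(1,\dis(z,F_\ell))$, where $z$ has rational coordinates. Each of these is definable, hence continuous outside a nowhere dense subset of $S$. So $S'$ is meagre, and the sets $\Sigma_i\setminus\Sigma_{i-1}$ given by (1) form the required partition.
\end{proof}

\subsection{The groups $G_6$ and $G_{15}$}

The Lie algebra of $G_6$ has a basis $A,B,P,Q,R,S$. Its derived algebra is spanned by $P,Q,R,S$, with $[P,Q]=R$ and $[P,R]=S$. The commuting elements $A$ and $B$ act diagonally on $P,Q,R,S$, with eigenvalues $(\frac12,0,\frac12,1)$ and $(-\frac12,1,\frac12,0)$ respectively. Thus $r(G_6)=0$ and $\dim\n=4$.

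To define $G_{15}$, let $W=\C^2\times\C^2\times\R^2\times\R$, with coordinates $(z,w,c,x)$. Let $(s,t)\in H=\R^2\times\R^2$ act linearly on $W$ by
\[
z_j\mapsto e^{(1+i)s_j}z_j,\qquad w_j\mapsto e^{(1+i)s_j}(w_j+t_jz_j),\qquad c\mapsto c,\qquad x\mapsto x+c_1s_1+c_2s_2 .
\]
Put $G_{15}=H\ltimes W^*$. Its roots are $0$ and $-(1\pm i)s_j$ for $j=1,2$. None of them takes a nonzero purely imaginary value. So $G_{15}$ is exponential, of dimension $15$, and $r(G_{15})=2$.

\section{The topology of $\wh G$}\label{top}

\subsection{The boundaries of the orbits}

The description of the boundary in the next proof adapts the asymptotic flats of Peterzil and Starchenko \cite{PS}.

\begin{proposition}\label{boundary}
For every exponential group, $\ell\mapsto\partial\OM_\ell$ is lower semicontinuous on each member of some tame partition.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{T}
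\partial\OM=\ol\OM\setminus T\OM
\end{equation}
for every orbit $\OM$. Suppose that $\tau\in T$ and that the orbit $\tau\OM$ meets $\ol\OM$. Then $\tau\ol\OM\subset\ol\OM$. Since $\tau^{-1}$ is a limit of positive powers of $\tau$, equality holds. Both $\OM$ and $\tau\OM$ are then open and dense in $\ol\OM$, so they coincide. This proves \eqref{T}.

Fix a scalar product on $E$. For $0\le k\le r(G)$, consider triples $(y,e,c)$ with $y\in\g^*$, $c\in E$ and $e=(e_1,\dots,e_k)$ orthonormal in $E$. Let $Z^k_\ell$ be the set of those triples with $y\notin T\OM_\ell$ that have the following property: for every $\ve>0$ there are $(y',v)\in M_\ell$ and $t\in\R^k$ such that
\begin{equation}\label{flag}
|y'-y|<\ve,\qquad\Big|v-c-\sum_it_ie_i\Big|<\ve,\qquad\ve t_i>t_{i+1}\quad(1\le i\le k),
\end{equation}
where $t_{k+1}=1$. The family $(Z^k_\ell)$ is definable, and it is covariant by \eqref{cov}. We claim that
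\begin{equation}\label{formula}
\partial\OM_\ell=\bigcup_k\ \bigcup_{(y,e,c)\in Z^k_\ell}\ol{\theta(c+\spn e)}\;y .
\end{equation}

Let $x\in\partial\OM_\ell$. By \eqref{orbit}, $x=\lim\theta(v_n)y_n$ with $(y_n,v_n)\in M_\ell$. Passing to a subsequence, we have $\theta(v_n)\to\tau$ and $y_n\to y=\tau^{-1}x$. By \eqref{T}, $y\notin T\OM_\ell$. If $(v_n)$ is unbounded, pass to a subsequence with $|v_n|\to\infty$ and $v_n/|v_n|\to e_1$. Then project onto $e_1^\perp$ and repeat. This yields
\[
v_n=c+\sum_{i=1}^kt_{i,n}e_i+o(1),\qquad t_{i,n}/t_{i+1,n}\to+\infty,\qquad t_{k+1,n}=1 .
\]
Hence $(y,e,c)\in Z^k_\ell$ and $\tau\in\ol{\theta(c+\spn e)}$.

Conversely, let $(y,e,c)\in Z^k_\ell$. Choose $y',v,t$ in \eqref{flag} as definable functions of $\ve$. For small $\ve$ the $t_i$ are differentiable and monotone, and they tend to $+\infty$ as $\ve\to0$. The definable function $t_{i+1}'/t_i'$ has a limit in $[-\infty,\infty]$, and this limit is $0$ by l'H\^opital's rule.

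Let $C$ be the set of cluster points of $\theta(\sum_it_i(\ve)e_i)$ as $\ve\to0$, and put $T_j=\ol{\theta(\spn(e_1,\dots,e_j))}$. If we change $\ve$ so that $t_j$ changes by a fixed amount, then $t_{j+1},\dots,t_k$ change by $o(1)$. So the closed set $CT_{j-1}$ is invariant under $\theta(\R e_j)$, which means that $CT_{j-1}=CT_j$. It follows that $C=CT_k$. Since $\emptyset\ne C\subset T_k$, we get $C=T_k$. Therefore $\theta(c)T_ky\subset\ol{\OM_\ell}\setminus T\OM_\ell$, which proves \eqref{formula}.

By Proposition \ref{tame}(3), all the maps $\ell\mapsto\ol{Z^k_\ell}$ are continuous on the members of one tame partition. Let $\ell_n\to\ell$ within a member. By \eqref{formula}, the points $\theta(c+\sum s_ie_i)y$, with $(y,e,c)\in Z^k_\ell$ and $s\in\R^k$, are dense in $\partial\OM_\ell$. Each such triple is a limit of triples in $Z^k_{\ell_n}$. Keeping $s$ fixed, we see that each such point is a limit of points of $\partial\OM_{\ell_n}$.
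\end{proof}

\subsection{The closures of the orbits}

\begin{proposition}\label{closure}
Suppose that $r(G)\le1$ or that $G$ is splittable. Then $\ell\mapsto\ol{\OM_\ell}$ is continuous on each member of some tame partition.
\end{proposition}

\begin{proof}
Only upper semicontinuity has to be proved.

\emph{Case I: $r(G)\le1$.} If $r(G)=0$, apply Proposition \ref{tame}(3) to the orbits themselves. Otherwise $E=\R$. We apply it to $(M_\ell)$, taking closures in $\g^*\times[-\infty,\infty]\simeq\g^*\times[-1,1]$.

Let $\ell_n\to\ell$ within a member of the resulting partition, and let $x=\lim\theta(v_n)y_n$ with $(y_n,v_n)\in M_{\ell_n}$. We may assume that $(y_n,v_n)\to(y,v)\in\ol{M_\ell}$. If $v$ is finite, then $x=\theta(v)y\in\ol{\OM_\ell}$. If $v$ is infinite, then for each $\ve>0$ the definable set
\[
\{v'\in\R;\ (y',v')\in M_\ell\text{ for some $y'$ with }|y'-y|<\ve\}
\]
is unbounded. It therefore contains a half-line, and $\theta$ maps a half-line onto a dense subset of $T$. Hence $x\in Ty\subset\ol{\OM_\ell}$.

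\emph{Case II: $G$ is splittable.} Identify $\h$ with $\R^k$, and let $u:G\to\R_{>0}^k$ be the homomorphism $u(\exp X\exp Y)=(e^{X_1},\dots,e^{X_k})$. Then $\theta(\Lambda g)=\vartheta(u(g))$ for a continuous homomorphism $\vartheta:\R^k_{>0}\to T$. Put
\[
N_\ell=\big\{\big(\theta(-\Lambda g)\Ad^*(g)\ell,\ u(g)\big);\ g\in G\big\},
\]
so that $\OM_\ell=\{\vartheta(u)y;\ (y,u)\in N_\ell\}$.

Let $\mathbb F\subset\R$ be the countable field generated by the coefficients of the forms ${\rm Re}\,\alpha|_\h$. Since $\h$ acts semisimply, $(N_\ell)$ is definable in the real field with the power functions $t\mapsto t^a$, $a\in\mathbb F$. We work in this smaller structure. By Miller's theorem \cite{Mi}, every positive definable function satisfies $f(t)\sim ct^a$ as $t\to0^+$, for some $c>0$ and $a\in\mathbb F$.

Say that $(y,u)$ is \emph{$\ve$-close} to $(y',u')$ if $|y-y'|<\ve$ and $|u_j/u'_j-1|<\ve$ for all $j$. Let $S$ be a closed tame set. Call $\ell\in S$ \emph{good} if for all $R,\ve>0$ there is a $\delta>0$ with the following property: whenever $\ell'\in S$, $|\ell'-\ell|<\delta$, $(y',u')\in N_{\ell'}$ and $|y'|\le R$, some point of $N_\ell$ is $\ve$-close to $(y',u')$. At a good point, $\ell\mapsto\ol{\OM_\ell}$ is upper semicontinuous on $S$. The set $S'$ of the remaining points is definable, and it is $\mathcal G$-invariant by the analogue of \eqref{cov}. By Proposition \ref{tame}(1), it suffices to show that $S'$ is meagre in $S$.

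For $a\in\mathbb F^k$, let $W^a_\ell$ be the closure in $\g^*\times\R^k\times\R$ of
\[
\{(y,(u_jt^{-a_j})_j,t);\ (y,u)\in N_\ell,\ t>0\}.
\]
There are only countably many $a$. As in Proposition \ref{tame}(3), the maps $\ell\mapsto W^a_\ell$ on $S$ are therefore all continuous at every point outside a meagre set. Suppose that such a point $\ell$ is not good. Definable choice gives $R,\ve>0$ and definable curves $\ell(t)\to\ell$ in $S$ and $(y(t),u(t))\in N_{\ell(t)}$, with $|y(t)|\le R$, such that no point of $N_\ell$ is $\ve$-close to $(y(t),u(t))$.

As $t\to0^+$, we have $y(t)\to y$ and $u_j(t)\sim c_jt^{a_j}$, with $c_j>0$ and $a\in\mathbb F^k$. By continuity, $(y,c,0)\in W^a_\ell$. So there are $t_n\to0^+$ and $(y_n,u_n)\in N_\ell$ with $y_n\to y$ and $u_{n,j}t_n^{-a_j}\to c_j$. For large $n$, the point $(y_n,u_n)$ is then $\ve$-close to $(y(t_n),u(t_n))$, a contradiction.
\end{proof}

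\subsection{The orbits of $G_{15}$}

\begin{proposition}\label{G15}
There is no finite or countable partition of $\g_{15}^*$ into locally closed sets on each of which $\ell\mapsto\ol{\OM_\ell}$ is continuous.
\end{proposition}

\begin{proof}
We have $\g^*_{15}=\R^4\times W$. Let $U\subset W$ be the open set where $z_1z_2\ne0$ and $c_1>0>c_2$. The group $H$ acts freely on $U$, so the coadjoint orbit over $\xi=(z,w,c,x)\in U$ is $\R^4\times H\xi$. For $\zeta\in\mathbb T^2$, put
\[
\xi^\zeta=(0,(\zeta_1z_1,\zeta_2z_2),c,x).
\]

Suppose first that $c_1/c_2$ is irrational. Take $s=-\lambda(|c_2|,c_1)$ and $t_j=e^{-s_j}$. Then $c_1s_1+c_2s_2=0$. By Kronecker's theorem, $(e^{is_1},e^{is_2})\to\zeta$ along some sequence $\lambda\to+\infty$. Hence $\xi^\zeta\in\ol{H\xi}$ for every $\zeta$.

Suppose next that $c$ is proportional to $(p,-q)$, with $p,q$ positive integers. If $(s,t)\xi\to\xi^\zeta$ along a sequence, then
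\[
s_j\to-\infty,\qquad ps_1-qs_2\to0,\qquad t_je^{s_j}e^{is_j}\to\zeta_j .
\]
Since $t_je^{s_j}$ is real, $e^{2is_j}\to\zeta_j^2$. It follows that $\zeta_1^{2p}=\zeta_2^{2q}$.

For such a rational point $\xi$, choose $\zeta$ violating this equation, and choose irrational points $\xi_n\to\xi$. Then $\xi_n^\zeta\in\ol{H\xi_n}$, but the limit $\xi^\zeta$ does not lie in $\ol{H\xi}$. Thus the points of discontinuity of $\ell\mapsto\ol{\OM_\ell}$ are dense in $\R^4\times U$. By Baire's theorem, any countable partition into locally closed sets has a member that contains a nonempty open subset of $\R^4\times U$. The map is not continuous on that member.
\end{proof}

\subsection{The orbits of $G_6$}

In any stratification, the boundary of an orbit in $\GA_i$ lies in $S_{i-1}$. Indeed, $S_i$ is closed and $\GA_i$ is Hausdorff.

\begin{proposition}\label{G6}
Every stratification of $\wh{G_6}$ has length at least $4$.
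\end{proposition}

\begin{proof}
Let $p,q,r,s,y$ denote the values of $\ell$ on $P,Q,R,S,A-B$. By \cite[Section 3.1]{ILL}, the following sets are orbits:
\begin{align*}
O&=\{s>0,\ 2qs<r^2\},\\
O_b&=\{s=0,\ r>0,\ y+pq/r=-b\}\qquad(b\in\R),\\
O^\pm&=\{s=r=0,\ \pm p>0,\ \mp q>0\}.
\end{align*}
The boundary of $O$ contains $O_b$ and $O^\pm$. The boundary of each of these contains one of the orbits $\OM_{\pm P^*}$, and the boundary of $\OM_{\pm P^*}$ contains $0$. In a stratification of length at most $3$, all the orbits $O_b$ and $O^\pm$ would therefore belong to $\GA_2$.

For $b>0$, however, $O_b$ contains both points $\pm(P^*-Q^*)+b^{-1}R^*$. So $O_b$ converges to both $O^+$ and $O^-$ as $b\to+\infty$, and $\GA_2$ would not be Hausdorff.
\end{proof}

\begin{remark}
These limits are missing from the list in \cite[Proposition 5.5]{ILL}. They show that vanishing at infinity must be understood in $\wh G$, as in Definition \ref{almost}, and not in each stratum separately.
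\end{remark}

\section{The continuity conditions}\label{cont}

We now turn to the two conditions of Theorem \ref{abstract}. The first follows quickly from results of Currey and of Belti\c t\u a and Belti\c t\u a.

\begin{proposition}\label{trivial}
There is a tame partition such that, for each member $Y$, the space $Y/G$ is Hausdorff and finite dimensional, and the corresponding subquotient of $C^*(G)$ is isomorphic to $C_0(Y/G,\K)$.
\end{proposition}

\begin{proof}
Currey's ultrafine layers form a finite partition of $\g^*$ into locally closed, $G$-invariant, semialgebraic sets. Over each layer the orbit map has a continuous section, and the subquotient of $C^*(G)$ has continuous trace \cite{Cu1,Cu2}. In particular the orbit space of a layer embeds in $\g^*$. The layers are defined by orthogonality relations for the form $\ell([\cdot,\cdot])$, so they are tame.

By \cite[Section 3]{BB}, a continuous trace subquotient whose spectrum $\GA$ is finite dimensional and contains no character is isomorphic to $C_0(\GA,\K)$, provided that a point of each orbit and a Pukanszky polarization at that point can be chosen continuously over $\GA$. So it suffices to choose Pukanszky polarizations continuously on the members of a tame partition.

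Let $(\g_j)$ be a Jordan--H\"older series of ideals of $\g$. Whenever $\dim\g_j/\g_{j-1}=2$, fix a subalgebra $\g_j'$ strictly between $\g_{j-1}$ and $\g_j$. Let $R_j(\ell)$ and $R_j'(\ell)$ be the radicals of the restrictions of $\ell([\cdot,\cdot])$ to $\g_j$ and $\g_j'$. The Vergne polarization
\[
\mathfrak p(\ell)=\sum R_j(\ell)+\sum R'_j(\ell)
\]
satisfies the Pukanszky condition \cite[Chapter IV]{Be}.

The radicals of an alternating form and of its restriction to a hyperplane are nested, with codimension one. If $R_j=R_{j-1}$, then $R'_j$ contains $R_j$, so $\dim R'_j=\dim R_j+1$. If $R_j\ne R_{j-1}$, then $R'_j$ either lies in one of these two spaces or contains both as hyperplanes. In either case $R_j'\subset R_{j-1}+R_j$, and $R'_j$ can be omitted from the sum.

Fixing the numbers $\dim R_j$ and the set $\{j;\ R_j=R_{j-1}\}$ defines a tame partition. On each member, the remaining summands have constant dimension and are therefore continuous. Their sum $\mathfrak p(\ell)$ has constant dimension too, so it is continuous.
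\end{proof}

\begin{proposition}\label{dictionary}
Let $Y\subset\g^*$ be locally closed and $G$-invariant, and put $\GA=Y/G$.
\begin{enumerate}
\item The functions $\|\pi_\ga(a)\|$, $a\in C^*(G)$, are all continuous on $\GA$ if and only if $\ell\mapsto\ol{\OM_\ell}$ is continuous on $Y$.
\item Suppose that this holds, that $\GA$ is Hausdorff and contains no character, and that $\ell\mapsto\partial\OM_\ell$ is lower semicontinuous on $Y$. Then condition (2) of Theorem \ref{abstract} holds on $\GA$.
\end{enumerate}
\end{proposition}

\begin{proof}
The Fell topology on the closed subsets $F\subset\wh G$ is the weakest one for which all the functions $F\mapsto\sup_{\pi\in F}\|\pi(a)\|$ are continuous \cite[Theorem 2.2]{Fe}. The orbit map $\g^*\to\wh G$ is continuous, open and onto. Taking preimages is therefore a continuous injection between the compact Hausdorff spaces of closed subsets, and hence an embedding. The spectrum of $\pi_\ell(C^*(G))$ corresponds to $\ol{\OM_\ell}$, which gives (1).

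For (2), the spectrum of $\pi_\ell(C^*(G))/\K$ corresponds to $\partial\OM_\ell$. As $\GA$ is Hausdorff, $\partial\OM_\ell$ is the intersection of $\ol{\OM_\ell}$ with the fixed closed set $\ol Y\setminus Y$. So $\ell\mapsto\partial\OM_\ell$ is upper semicontinuous on $Y$, and hence continuous. Thus $\|\pi_\ga(a)\|_{\rm ess}$ is continuous for $a\in C^*(G)$.

It remains to pass to the unitization. Suppose that $1\in\pi_\ga(C^*(G))$. Then $\pi_\ga$ is norm continuous on $G$, so $d\pi_\ga(\g)$ is a solvable Lie algebra of bounded operators on which $G$ acts isometrically. Such an algebra is compact and solvable, hence abelian. This would make $\ga$ a character, which is excluded.

It follows that $0$ lies in the essential spectrum of $\pi_\ga(b)$ for every $b=b^*\in C^*(G)$. For $a$ in the unitization, write $a^*a=b+\lambda$ with $b\in C^*(G)$ and $\lambda\ge0$. Then $\|\pi_\ga(a)\|^2=\lambda+\|\pi_\ga(b_+)\|$, and the same formula holds for essential norms. Both functions are therefore continuous.
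\end{proof}

\section{The C*-algebra of $G$}\label{cstar}

\begin{theorem}\label{main1}
For an exponential Lie group $G$, the following are equivalent.
\begin{enumerate}
\item $C^*(G)$ is almost $C_0(\K)$.
\item $\wh G$ has a finite partition into locally closed sets on each of which all the functions $\pi\mapsto\|\pi(a)\|$, $a\in C^*(G)$, are continuous.
\item $\g^*$ has a finite partition into locally closed $G$-invariant sets on each of which $\ell\mapsto\ol{\OM_\ell}$ is continuous.
\end{enumerate}
In this case the Fourier transform maps $C^*(G)$ onto $D^*(C^*(G))$, and the maps $\sigma_{i,k}$ can be chosen completely positive and contractive.
\end{theorem}

\begin{proof}
Clearly (1) implies (2). Proposition \ref{dictionary}(1) shows that (2) and (3) are equivalent.

Assume (3). Outside $\n^\perp$, intersect the given partition with those of Propositions \ref{boundary} and \ref{trivial}. By Proposition \ref{dictionary}(2), this cuts the complement of the set $\mathfrak X$ of characters into finitely many locally closed, finite dimensional pieces. Each piece satisfies both conditions of Theorem \ref{abstract}. These conditions pass to locally closed subsets and to finite topological disjoint unions.

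Choose open sets $U_1,\dots,U_n\subset\wh G$ such that each piece is a difference of two of them. Let $\nu(\pi)$ be the number of indices $j$ with $\pi\in U_j$. The sets
\[
S_i=\mathfrak X\cup\{\nu<i\},\qquad 0\le i\le n+1,
\]
are closed. On $S_i\setminus S_{i-1}$, the set $\{j;\ \pi\in U_j\}$ is locally constant. So $S_i\setminus S_{i-1}$ is a finite topological disjoint union of locally closed subsets of the pieces. Theorem \ref{abstract} now gives (1) and the assertion on the $\sigma_{i,k}$. The assertion on the range is \cite[Theorem 2.6]{ILL}.
\end{proof}

\begin{theorem}\label{main2}
\leavevmode
\begin{enumerate}
\item Let $G$ be an exponential Lie group that satisfies $r(G)\le1$ or is splittable. Then $C^*(G)$ is almost $C_0(\K)$ for a stratification of length at most $\dim[\g,\g]$. This applies in particular to every completely solvable Lie group.
\item The bound is attained for every value of $\dim[\g,\g]$. It is also attained by $G_6$, for which the least possible length is $4$.
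\item The C*-algebra of the exponential group $G_{15}$ is not almost $C_0(\K)$. For every $r\ge2$ there is an exponential group $G$ with $r(G)=r$ whose C*-algebra is not almost $C_0(\K)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Take the common refinement of the tame partitions of Propositions \ref{boundary}, \ref{closure} and \ref{trivial}. By Proposition \ref{dictionary}, the orbit space of each member satisfies both conditions of Theorem \ref{abstract}. Let $(\Sigma_i)$ be the chain given by Proposition \ref{tame}(2), and put $S_i=\Sigma_i/G$. Each stratum is a finite topological disjoint union of locally closed subsets of these orbit spaces. Hence Theorem \ref{abstract} applies.

(2) For $G_6$, combine (1) with Proposition \ref{G6}. Now let $G$ be the product of $m$ copies of the $ax+b$ group, with brackets $[X_j,Y_j]=Y_j$, so that $\dim[\g,\g]=m$. For $0\le j<m$, the orbit of $Y_1^*+\dots+Y_j^*$ lies in the boundary of the orbit of $Y_1^*+\dots+Y_{j+1}^*$. So every stratification has length at least $m$.

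(3) For $G_{15}$, combine Proposition \ref{G15} with Theorem \ref{main1}. For general $r$, take the product of $G_{15}$ with $r-2$ copies of $\R\ltimes\C$, where $s\in\R$ acts by $e^{(1+i)s}$. A partition as in Theorem \ref{main1}(3) for this group would restrict to one of $\g_{15}^*\times\{0\}$, which is impossible.
\end{proof}

\end{document}
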